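\documentclass[centertags,leqno,a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tpsi}{\widetilde{\psi}}
\newcommand{\btau}{\bar{\tau}}
\newcommand{\hzeta}{\widehat{\zeta}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\dlQ}{\mathrm{Q}}

\begin{document}

\title{Coactions and Dyer-Lashof operations by reduction to degree zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nishida relations can be expressed as a formula for the coaction of
the dual Steenrod algebra on a Dyer-Lashof operation. This was done by
Bisson and Joyal at the prime~$2$, and by Baker for $H_\infty$ ring
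spectra at all primes.

We give a short proof of Baker's theorem which treats all primes and
all integer degrees together. For classes of degree zero, the formula
is the naturality of the Hurewicz homomorphism combined with Milnor's
definition of his generators. Every other class can be brought to
degree zero by multiplying it by auxiliary classes, which the Cartan
formula then allows us to cancel. No Thom spectra or Tate constructions
are needed.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This note concerns the way in which power operations in the homology of
an $H_\infty$ ring spectrum pass through the homology coaction. For
mod~$p$ homology this is the dual form of the Nishida
relations~\cite{Nishida}. Bisson and Joyal~\cite{BJ} expressed it as an
identity of power series, for $E_\infty$ spaces and $p=2$.
Baker~\cite{Baker} found a formula valid in a large class of homology
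theories, and deduced from it explicit identities for the Dyer-Lashof
operations at every prime. These results are formula~(2.6) and
theorems~4.1 and~4.5 of~\cite{Baker}. They appear below as
Theorem~\ref{thm:general} and Corollaries~\ref{cor:two}
and~\ref{cor:odd}.

The difficulty in the explicit identities is that operations on a class
of degree~$m$ come from the extended power $D_pS^m$, which varies
with~$m$. Baker computes the coaction on its homology by means of Thom
spectra over $BC_p$, using virtual bundles if $m<0$; for odd~$p$ the
argument is given in outline. The shortest proof that we know of is
Wilson's~\cite[section~5.2]{Wilson}, for $p=2$; see~\cite{BEH} for a
motivic version of the formula. Wilson handles all~$m$ at once by using
the Tate-valued Frobenius of Nikolaus and Scholze~\cite{NS}, whose
naturality gives the result in a few lines. This requires the Tate
diagonal, which he obtains from an $\infty$-categorical universal
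property, and a comparison of the resulting operations with the
classical ones.

Our observation is that the dependence on~$m$ need not be analysed at
all. Both sides of the identity are multiplicative, so it holds for a
class~$x$ as soon as it holds for a product $xv$ and for a class~$v$
which can be cancelled. Two choices of~$v$ suffice: the generator of
the cohomology of the circle, which lowers degrees, and $\xi_1$, which
raises them. This leaves only $m=0$, where the extended power is just
$B\Sigma_{p+}$. The proof takes place in the stable homotopy category
and is the same at every prime. It uses only the basic properties of the
operations listed in Section~\ref{sec:total}. The main one is the Cartan
formula, which is needed in any case to evaluate the identity, and which
also accounts for the degree-dependent sign at odd primes.

The idea that the coaction is induced by a structured ring map, and so
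respects total power operations, belongs to the earlier proofs: it
underlies Baker's diagrams and is explicit in~\cite{Wilson}.
Part~\ref{part:1} is a compact version of it. Multiplication by the
circle class is the classical way of deducing stability from the Cartan
formula, as in~\cite{SE}. We have not seen the reduction of
Section~\ref{sec:reduction} used for the coaction formula before.

\subsection*{Notation and conventions}
We write $\eta\colon S\to A$ for the unit of a ring spectrum, and
$D_nX=E\Sigma_n\ltimes_{\Sigma_n}X^{\wedge n}$. The smash product of two
$H_\infty$ ring spectra is again one, and the two maps into it induced
by the units are $H_\infty$ maps~\cite[section~I.3]{BMMS}. Commutative
$S$-algebras are examples of $H_\infty$ ring spectra. Homology classes
are homogeneous, and the usual sign rule applies to them and to formal
variables. References to~\cite{Baker} follow the numbering of the arXiv
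version.

\part{Coactions and general power operations}\label{part:1}

\section{Power operations from extended powers}\label{sec:power}

Let $R$ be an $H_\infty$ ring spectrum. For $x\in\pi_m(R)$, put
\[
P(x)\colon D_nS^m\xrightarrow{\;D_nx\;}D_nR\xrightarrow{\;\mu_n\;}R.
\]
If $f$ is an $H_\infty$ map with source~$R$, then $P(fx)=f\circ P(x)$.

Now let $A$ and $E$ be $H_\infty$ ring spectra, and let
$x\in A_m(E)=\pi_m(A\wedge E)$. The map $P(x)$ extends to an $A$-module
map
\[
\widetilde{x}\colon A\wedge D_nS^m\longrightarrow A\wedge E,
\qquad
\widetilde{x}\circ(\eta\wedge1)=P(x).
\]
The \emph{power operation} associated with $e\in A_k(D_nS^m)$ is
\[
\Theta^e\colon A_m(E)\longrightarrow A_k(E);
\qquad
\Theta^e(x)=\widetilde{x}\circ e.
\]

Let $h\colon\pi_*(R)\to A_*(R)$ be the Hurewicz homomorphism. It is
induced by the $H_\infty$ map $\eta\wedge1\colon R\to A\wedge R$, so
$P(hx)=(\eta\wedge1)\circ P(x)$ for $x\in\pi_m(R)$. The $A$-module
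extension of this map is $1\wedge P(x)$, and therefore
\begin{equation}\label{eq:spherical}
\Theta^e(hx)=P(x)_*(e)\in A_*(R).
\end{equation}

\section{The coaction as a Hurewicz homomorphism}\label{sec:coaction}

Assume that $A_*(A)$ is flat over~$A_*$. For any spectrum~$X$ we then
have an isomorphism of $A_*(A)$-modules
\[
A_*(X)\otimes_{A_*}A_*(A)\xrightarrow{\;\cong\;}A_*(A\wedge X);
\qquad
w\otimes\gamma\longmapsto(\eta\wedge1)_*(w)\,\gamma,
\]
which we treat as an identification. The \emph{right coaction} is the
Hurewicz homomorphism of $A\wedge X$,
\[
\tpsi=h\colon A_*(X)=\pi_*(A\wedge X)\longrightarrow A_*(A\wedge X).
\]
It is a ring homomorphism if $X$ is a ring spectrum. The usual left
coaction~$\psi$ inserts the unit in the middle of $A\wedge A\wedge X$,
whereas $\tpsi$ inserts it on the left. Interchanging the two copies
of~$A$ induces the antipode~$\chi$, so
\begin{equation}\label{eq:left-right}
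\psi w=\sum_i\alpha_i\otimes w_i
\quad\Longleftrightarrow\quad
\tpsi w=\sum_i(-1)^{|\alpha_i||w_i|}\,w_i\otimes\chi(\alpha_i).
\end{equation}

For $x\in A_m(E)$, the class $\tpsi x$ lies in the homology of the
$H_\infty$ ring spectrum $A\wedge E$, so power operations can be applied
to it.

\begin{thm}\label{thm:general}
Let $x\in A_m(E)$ and $e\in A_*(D_nS^m)$, and write
$\tpsi e=\sum_ie_i\otimes\gamma_i$. Then
\[
\tpsi\,\Theta^e(x)=\sum_i\Theta^{e_i}(\tpsi x)\,(1\otimes\gamma_i).
\]
\end{thm}
\begin{proof}
Let $\widetilde{x}_*$ be the map induced by $\widetilde{x}$ in
$A$-homology. It is $A_*(A)$-linear, and it sends $e_i\otimes1$ to
$P(x)_*(e_i)$. Naturality of~$h$ gives
\[
h(\widetilde{x}\circ e)=\widetilde{x}_*(he)
=\sum_iP(x)_*(e_i)\,(1\otimes\gamma_i).
\]
Now apply~\eqref{eq:spherical} with $R=A\wedge E$.
\end{proof}

If $\psi e=\sum_i\theta_i\otimes e_i$, then by~\eqref{eq:left-right} the
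right hand side is
$\sum_i(1\otimes\chi(\theta_i))\,\Theta^{e_i}(\tpsi x)$, which is how it
appears in~\cite[(2.6)]{Baker}.

\part{Ordinary homology and the Dyer-Lashof operations}\label{part:2}

\section{The total Dyer-Lashof operation}\label{sec:total}

From now on $A=H=H\F_p$. The dual Steenrod algebra $\cA_*=H_*(H)$ has
Milnor generators $\xi_i$ and $\tau_i$, with conjugates $\zeta_i$ and
$\btau_i$, where $\xi_0=\zeta_0=1$. For odd~$p$ we use variables $t$ and
$s$ of degrees $-2$ and $-1$, with $s^2=0$. For $p=2$ we give $t$
degree~$-1$, and all terms involving $s$, $\btau_i$ or the
Bockstein~$\beta$ are to be omitted. Set
\[
\xi(t)=\sum_{i\geq0}\xi_it^{p^i},
\qquad
\zeta(t)=\sum_{i\geq0}\zeta_it^{p^i},
\qquad
\btau(t,s)=s+\sum_{i\geq0}\btau_it^{p^i}.
\]
All series are Laurent series in~$t$, and homomorphisms act on their
coefficients. As in~\cite{Baker}, the sign of the derivation~$\beta$ is
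fixed by $\psi w=1\otimes w+\btau_0\otimes\beta w+\cdots$.

Let $a_n\in H_n(BC_p)$ be the standard basis. Thus for odd~$p$,
$a_{2k}$ is dual to the $k$-th power of a generator of $H^2(BC_p)$, and
$a_{2k-1}=\beta a_{2k}$. Put
\[
a(t,s)=
\begin{cases}
\sum_{k\geq0}a_kt^k&\text{if $p=2$},\\[3pt]
\sum_{k\geq0}a_{2k}t^k+\sum_{k\geq1}a_{2k-1}\,s\,t^{k-1}
   &\text{if $p$ is odd}.
\end{cases}
\]
Milnor's generators are the coefficients in the coaction on the ring
generators of $H^*(BC_p)$, see~\cite{Milnor}. Written in homology, this
says that
\begin{equation}\label{eq:Milnor}
\tpsi\,a(t,s)=a\bigl(\zeta(t),\btau(t,s)\bigr).
\end{equation}

We need four standard facts about the operations $\dlQ^r$, $r\in\Z$, on
the homology of an $H_\infty$ ring spectrum~$E$; see
\cite[section~III.1]{BMMS}, and also~\cite{May}. Here $\beta\dlQ^r$ is
the composite of $\dlQ^r$ with the Bockstein.
\begin{enumerate}
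\item[(Q1)]
\emph{The definition in degree zero.} Let $x\in H_0(E)$ and $r\geq0$,
and send $a_n$ into $H_*(D_pS^0)=H_*(B\Sigma_p)$ by means of
$C_p\leq\Sigma_p$. If $p=2$, then $\Theta^{a_r}(x)=\dlQ^rx$. If $p$ is
odd, then
\[
\Theta^{a_{2r(p-1)}}(x)=(-1)^r\dlQ^rx,
\qquad
\Theta^{a_{2r(p-1)-1}}(x)=(-1)^r\beta\dlQ^rx,
\]
where $a_{-1}=0$, and the remaining $a_n$ map to zero in
$H_*(B\Sigma_p)$.
\item[(Q2)]
\emph{The Cartan formula.} The operations are additive and natural for
$H_\infty$ maps, and $\dlQ^r(xy)=\sum_{i+j=r}\dlQ^ix\,\dlQ^jy$.
\item[(Q3)]
\emph{Instability.} For odd $p$, we have $\dlQ^rx=0$ if $2r<|x|$, and
$\dlQ^rx=x^p$ if $2r=|x|$. For $p=2$ the same holds with $r$ in place
of~$2r$.
\item[(Q4)]
\emph{The circle.} The function spectrum $F(S^1_+,S)$ is an $H_\infty$
ring spectrum, and the generator $u\in H_{-1}(F(S^1_+,S))$ satisfies
$\dlQ^0u=u$ and $\dlQ^ru=0$ for $r\neq0$.
\end{enumerate}
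The last of these amounts to the fact that the zeroth Steenrod operation
is the identity on $H^1(S^1)$, while the others vanish there.

For $x\in H_m(E)$, define the \emph{total operation} by
\begin{equation}\label{eq:total}
\bQ_{t,s}(x)=\sum_{r\in\Z}(-1)^r
\Bigl(\dlQ^rx\;t^{r(p-1)}+(-1)^m\beta\dlQ^rx\;s\,t^{r(p-1)-1}\Bigr).
\end{equation}
This is a Laurent series by~(Q3). Moving $s$ to the left shows that
\[
\bQ_{t,s}(x)=(1-st^{-1}\beta)\sum_r(-1)^r\dlQ^rx\;t^{r(p-1)}.
\]
The sum is multiplicative in~$x$ by~(Q2). The operator $1-st^{-1}\beta$
is multiplicative because $\beta$ is a derivation and $s$ is odd with
$s^2=0$. Hence
\begin{equation}\label{eq:Cartan}
\bQ_{t,s}(xy)=\bQ_{t,s}(x)\,\bQ_{t,s}(y).
\end{equation}

Since $\zeta(t)$ is a unit multiple of~$t$ and $\btau(t,s)$ is odd, the
substitution $(t,s)\mapsto(\zeta(t),\btau(t,s))$ is a ring endomorphism
of the Laurent series with coefficients in
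$H_*(H\wedge E)=H_*(E)\otimes\cA_*$. We can now state the main result.

\begin{thm}\label{thm:main}
For every prime~$p$, every $H_\infty$ ring spectrum~$E$, every
$m\in\Z$ and every $x\in H_m(E)$,
\[
\tpsi\,\bQ_{t,s}(x)=\bQ_{\zeta(t),\,\btau(t,s)}(\tpsi x).
\]
\end{thm}

\section{Reduction to degree zero}\label{sec:reduction}

Denote the left and right hand sides of Theorem~\ref{thm:main} by
$\Phi(x)$ and $\Psi(x)$, and call $x$ \emph{good} if they are equal.
Both $\Phi$ and $\Psi$ are natural for $H_\infty$ maps. They are also
multiplicative, being composites of $\tpsi$, $\bQ_{t,s}$ and the
substitution above.

\begin{lem}\label{lem:zero}
Classes of degree zero are good.
\end{lem}
\begin{proof}
By~(Q1), $\bQ_{t,s}(x)=\Theta^{a(t,s)}(x)$ for every class~$x$ of degree
zero, where the right hand side is formed coefficient by coefficient.
This applies to $\tpsi x$ as well as to~$x$. So
Theorem~\ref{thm:general} and~\eqref{eq:Milnor} give
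\[
\Phi(x)=\tpsi\,\Theta^{a(t,s)}(x)
=\Theta^{a(\zeta(t),\btau(t,s))}(\tpsi x)=\Psi(x).
\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cancel}
Let $E$ and $E'$ be $H_\infty$ ring spectra. Suppose that
$v\in H_*(E')$ is good, and that
\[
\bQ_{t,s}(v)=c\,t^N+(\text{terms of higher order in $t$}),
\qquad 0\neq c\in H_*(E').
\]
If $x\in H_*(E)$ and $x\otimes v\in H_*(E\wedge E')$ is good, then $x$
is good.
\end{lem}
\begin{proof}
By naturality and multiplicativity, and because $\Psi(v)=\Phi(v)$,
\[
\bigl(\Phi(x)-\Psi(x)\bigr)\,\Phi(v)
=\Phi(x\otimes v)-\Psi(x\otimes v)=0
\]
as a Laurent series over $(H_*(E)\otimes H_*(E')\otimes\cA_*)[s]$.
Suppose that $\Phi(x)-\Psi(x)$ is non-zero, and let
$d\in(H_*(E)\otimes\cA_*)[s]$ be the coefficient of its lowest power
of~$t$. Then $d\cdot\tpsi c=0$. But $\tpsi c$ is $c\otimes1$ plus terms
whose factor in $H_*(E')$ has degree less than~$|c|$. The component of
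$d\cdot\tpsi c$ involving $H_{|c|}(E')$ is therefore $d\cdot c$. This is
a tensor product of non-zero vectors over~$\F_p$, so we have a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C(m)$ be the assertion that all classes of degree~$m$, in all
$H_\infty$ ring spectra, are good. Lemma~\ref{lem:zero} is $C(0)$.

The class $u$ of~(Q4) comes from the summand $S^{-1}$ of $F(S^1_+,S)$,
so $\tpsi u=u\otimes1$ and $\beta u=0$. Thus $\bQ_{t,s}(u)=u$, and
$\Phi(u)=u\otimes1=\Psi(u)$. Lemma~\ref{lem:cancel} with $v=u$ shows
that $C(m-1)$ implies $C(m)$. Hence $C(m)$ holds for all $m\geq0$.

In particular, $\xi_1\in H_*(H)$ is good. By~(Q3), together with
$\beta(\xi_1^p)=0$ if $p$ is odd,
\[
\bQ_{t,s}(\xi_1)=\xi_1^p\,t^{(p-1)^2}
  +(\text{terms of higher order in $t$}),
\]
and $\xi_1^p\neq0$. Lemma~\ref{lem:cancel} with $v=\xi_1$ shows that
$C(m+|\xi_1|)$ implies $C(m)$. Since $|\xi_1|>0$, it follows that $C(m)$
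holds for all $m\in\Z$.
\end{proof}

\section{Explicit formulae}\label{sec:explicit}

It remains to rewrite Theorem~\ref{thm:main} in the notation
of~\cite{Baker}. Throughout, $E$ is an $H_\infty$ ring spectrum and $m$
is any integer.

\subsection{The prime $2$}

Write $\widetilde{\dlQ}^j=\chi\dlQ^j\chi$ for the conjugated operations
on~$\cA_*$.

\begin{cor}\label{cor:two}
If $x\in H_m(E)$ and $\psi x=\sum_i\alpha_i\otimes x_i$, then
\begin{align*}
\sum_{r\geq m}\tpsi(\dlQ^rx)\,t^r
&=\sum_{k\geq m}\dlQ^k(\tpsi x)\,\zeta(t)^k,\\
\sum_{r\geq m}\psi(\dlQ^rx)\,t^r
&=\sum_{k\geq m}\sum_{j\geq0}\sum_i
  \xi(t)^k\,\widetilde{\dlQ}^j\alpha_i\otimes\dlQ^{k-j}x_i.
\end{align*}
\end{cor}
\begin{proof}
The first equation is Theorem~\ref{thm:main}, with the ranges of
summation supplied by~(Q3). By~\eqref{eq:left-right}, (Q2) and~(Q3),
\[
\dlQ^k(\tpsi x)
=\sum_{j\geq0}\sum_i\dlQ^{k-j}x_i\otimes\dlQ^j\chi(\alpha_i).
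\]
Applying $\chi$ to the factor $\cA_*$ and switching the factors gives
the second equation.
\end{proof}

In~\cite[theorem~4.1]{Baker} the sum is printed over $0\leq j\leq k$.
This makes no difference when $H_*(E)$ vanishes in negative degrees, but
in general the upper limit has to be dropped. For instance, the
restricted sum is empty for $r=m=-1$, while $\dlQ^{-1}x=x^2\neq0$ for
the generator $x$ of $H_{-1}(F(\mathbb{R}\mathrm{P}^2_+,S))$.

\subsection{Odd primes}

Take $\omega\in\F_{p^2}$ with $\omega^{p-1}=-1$, so that
$\omega^{1-p^i}=(-1)^i$. For a variable $t_+$ of degree~$-2$, put
\[
\hzeta(t_+)=\omega\zeta(\omega^{-1}t_+)
=\sum_{i\geq0}(-1)^i\zeta_it_+^{p^i}.
\]

\begin{cor}\label{cor:odd}
If $x\in H_m(E)$, then
\begin{align*}
\sum_r\tpsi(\dlQ^rx)\,t_+^{r(p-1)}
&=\sum_k\dlQ^k(\tpsi x)\,\hzeta(t_+)^{k(p-1)}\\
&\qquad+\sum_{i\geq0}\sum_k(-1)^{m+i}\beta\dlQ^k(\tpsi x)\,
   \btau_i\,t_+^{p^i}\,\hzeta(t_+)^{k(p-1)-1},\\
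\sum_r\tpsi(\beta\dlQ^rx)\,t_+^{r(p-1)-1}
&=\sum_k\beta\dlQ^k(\tpsi x)\,\hzeta(t_+)^{k(p-1)-1},
\end{align*}
where $r$ and $k$ run over the integers $\geq\lceil m/2\rceil$.
\end{cor}
\begin{proof}
Extend scalars to $\F_{p^2}$, and put $t=\omega^{-1}t_+$ and
$s=\omega^{-1}t_-$ in Theorem~\ref{thm:main}. This removes the factors
$(-1)^r$ from~\eqref{eq:total}. It does the same on the right hand side
of the theorem, because
\[
\zeta(t)=\omega^{-1}\hzeta(t_+),
\qquad
\btau(t,s)=\omega^{-1}\Bigl(t_-+\sum_{i\geq0}(-1)^i\btau_it_+^{p^i}\Bigr).
\]
The terms without $t_-$ give the first equation, and the coefficients
of $t_-$ give the second.
\end{proof}

These are the two formulae of~\cite[theorem~4.5]{Baker} in their
expanded form. That theorem also gives an abbreviated form of the first
one. To agree with the expansion, the subscript involving $\btau$ there
should read $\omega\btau(\omega^{-1}t_+,\omega^{-1}t_-)$.

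\section{A sample calculation}\label{sec:sample}

The sign $(-1)^m$ entered only through~\eqref{eq:total}, so we end by
checking it on a class of odd degree. For $p$ odd and $m=1$, the
coefficient of $t_+^{p-1}$ in Corollary~\ref{cor:odd} is
\[
\tpsi(\dlQ^1x)=\dlQ^1(\tpsi x)-\beta\dlQ^1(\tpsi x)\,(1\otimes\btau_0).
\]
Take $E=H$ and $x=\btau_0=-\tau_0$, so that
$\tpsi x=\btau_0\otimes1-1\otimes\btau_0$. Steinberger's
values~\cite[theorem~III.2.2]{BMMS} are $\dlQ^1\btau_0=\btau_1$ and
$\beta\dlQ^1\btau_0=\zeta_1=-\xi_1$. With these the right hand side
becomes
\[
\btau_1\otimes1+\zeta_1\otimes\tau_0+1\otimes(\xi_1\tau_0-\btau_1)
=\btau_1\otimes1+\zeta_1\otimes\tau_0+1\otimes\tau_1.
\]
By~\eqref{eq:left-right} this is indeed $\tpsi\btau_1$, since Milnor's
coproduct is
$\psi\btau_1=1\otimes\btau_1+\btau_0\otimes\zeta_1+\btau_1\otimes1$.

\end{document}
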